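\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\IBF}{\mathbf{IBF}}
\newcommand{\IMF}{\mathbf{IMF}}
\newcommand{\ml}{\mathrm{ml}}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
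\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Invariant multilinear forms]{Invariant multilinear forms of indefinite Kac--Moody algebras and of their twisted forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Invariant multilinear form, Kac--Moody algebra, Fundamental theorems of invariant theory, Twisted form, Descent.}
\subjclass[2020]{Primary 17B67; Secondary 13A50, 17B01.}

\begin{abstract}
We determine all invariant multilinear forms on every Kac--Moody algebra of indefinite type. If the Cartan matrix is symmetrizable, they are generated by the bracket and the invariant bilinear form, and they satisfy only the relations that hold in every Lie algebra with such a form. In particular, the answer does not depend on the matrix. If the matrix is not symmetrizable, there is no nonzero invariant form of any positive degree. These results descend to twisted forms over commutative rings. In the symmetrizable case they also give the polynomial invariants of any number of adjoint vectors and all module maps between tensor powers of the adjoint module.
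\end{abstract}

\maketitle

\section{Introduction}

A Kac--Moody algebra has a nondegenerate invariant symmetric bilinear form precisely when its Cartan matrix is symmetrizable, and much of the theory is built on this one invariant. It is natural to ask which other invariants there are. For a finite-dimensional simple Lie algebra, traces in representations provide many more. For the algebras of indefinite type, such as $E_{10}$ and $E_{11}$, there are no such traces, and no concrete realization is known from which invariants could be read off.

The bilinear case is understood in great generality. Neher, Pianzola, Prelat and Sepp \cite{NPPS} represent the invariant bilinear functions on an $R$-algebra $B$ by a module $\IBF_R(B)$, and compute this module by descent for many twisted forms. We show here that, in indefinite type, the same module governs the invariants of \emph{every} degree.

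Let $A$ be an indecomposable generalized Cartan matrix of indefinite type. Let $\g$ be the derived Kac--Moody algebra of $A$ modulo its centre, over a field $k$ of characteristic $0$. Thus $\g=\g(A)$ if $\det A\neq0$. An invariant bilinear form $\ka$ gives rise to multilinear invariants such as
\[
\ka(x_1,[x_2,[x_3,x_4]])\,\ka(x_5,x_6),
\]
whose linear combinations we call forest forms. We prove the first and second fundamental theorems of invariant theory for $\g$. \emph{If $A$ is symmetrizable, every invariant multilinear form on $\g$ is a forest form, and all relations among forest forms follow from the Lie identities and the symmetry and invariance of $\ka$} (Theorem~\ref{thm:sym}). The dimension $d_n$ of the space of invariant $n$-linear forms is therefore the same for all such $A$:
\begin{equation}\label{eq:dim}
\sum_{n\ge0}d_n\frac{t^n}{n!}=e^t(1-t)^{1-t},\qquad d_2,d_3,\ldots=1,1,5,16,79,421,2673,\ldots
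\end{equation}
\emph{If $A$ is not symmetrizable, there is no nonzero invariant $n$-linear form for any $n\ge1$} (Theorem~\ref{thm:nonsym}). In \S\ref{sec:descent} both statements are extended to twisted forms of $\g\ot R$, including the multiloop algebras based on $\g$. Applications to polynomial invariants and to tensor powers are given in \S\ref{sec:appl}.

The closest earlier results concern a single adjoint vector. Moody \cite{Mo}, in hyperbolic type, and Zhao and Jin \cite{ZJ}, in all indefinite types, proved that the polynomial invariants of the Weyl group are generated by the quadratic form, or are constant if $A$ is not symmetrizable. Restriction to a Cartan subalgebra \cite{PK} transfers this to $\g$. See \cite{CI,K2} for the related problem of Casimir operators. This method only sees symmetric forms, because several vectors cannot be moved into a Cartan subalgebra simultaneously. We do not know of an earlier determination of all invariant multilinear forms for any algebra of indefinite type. The shape of our answer recalls the stable invariants of matrices \cite{Pr}, with Lie trees in place of cyclic words. It also recalls the theorems of Danelon and Snowden \cite{DS} on linearly oligomorphic groups, whose methods we do not use.

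The proof combines two constructions.
\begin{itemize}
\item Suitable imaginary root vectors $X_1,\dots,X_n$ generate a free Lie algebra. Through the point $(X_1,\dots,X_n)\in\g^n$ passes a finite-dimensional slice on which the Lie trees are coordinates (\S\ref{sec:slice}).
\item The Weyl group moves any tuple of root vectors into a position from which it can be gauged into this slice, as far as invariants can tell.
\end{itemize}
The slice is modelled on Kostant's section \cite{Kos}, and the gauging on the normal form of Drinfeld and Sokolov \cite{DSo}. Free subalgebras along imaginary roots go back to Kac \cite[Cor.~9.12]{K}; see also Marquis \cite{Ma}. The calculus of Lie trees is due to Drinfeld \cite{Dr} and Kontsevich \cite{Ko}.

\section{Invariant multilinear functions}\label{sec:trees}

Throughout, $k$ is a field of characteristic $0$, and $R$ is a commutative associative unital $k$-algebra. Unadorned tensor products and duals are taken over $k$. We fix $n\ge2$ and put $[n]=\{1,\dots,n\}$.

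\begin{defn}[Universal invariant functions]
For a Lie algebra $B$ we consider the coinvariants
\[
\IMF^n(B)=(B^{\ot n})_B,\qquad N(B)=(\Sym^2B)_B .
\]
The dual of $\IMF^n(B)$ is the space of invariant $n$-linear forms on $B$. We write $(a|b)$ for the class of $a\cdot b$ in $N(B)$. If $B$ is a perfect Lie $R$-algebra, invariant bilinear functions on $B$ are symmetric and $R$-balanced \cite[Rem.~3.4]{NPPS}. In that case $N(B)=\IMF^2(B)$ is the $R$-module $\IBF_R(B)$.
\end{defn}

\begin{defn}[Trees]
Let $L=\bigoplus_{j\ge1}L_j$ be the free Lie algebra on $\xi_1,\dots,\xi_n$. The elements of $T=N(L)=\bigoplus_{j\ge2}T_j$ are called \emph{trees}. For $J\subset[n]$ let $T(J)$ be the subspace of trees that are multilinear in the $\xi_i$, $i\in J$, and involve no other variable. A tuple $x\in B^n$ defines a homomorphism $L\to B$, and hence a map $T\to N(B)$, $\tau\mapsto\tau(x)$.
\end{defn}

We will use the following standard facts \cite[\S6]{Dr}, \cite{Ko}.

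\begin{lemma}\label{lem:drinfeld}
{\rm(a)} Let $|J|\ge2$ and $i\in J$. The map $u\mapsto(\xi_i|u)$ is an isomorphism from the multilinear Lie elements in the variables $J\setminus\{i\}$ onto $T(J)$. Hence $\dim T(J)=(|J|-2)!$.

{\rm(b)} For $\tau\in T_{j+1}$ there are unique $\partial_i\tau\in L_j$ such that the first variation of $\tau$ under $\xi_i\mapsto\xi_i+\eta_i$ is $\sum_i(\partial_i\tau|\eta_i)$. The sequence
\[
0\to T_{j+1}\xrightarrow{\ (\partial_i)\ }(L_j)^n\xrightarrow{\ (u_i)\mapsto\sum[\xi_i,u_i]\ }L_{j+1}\to0
\]
is exact.
\end{lemma}

\begin{defn}[Forests]\label{def:forest}
Let $\Pi_n$ be the set of partitions of $[n]$ into blocks of at least two elements. For $x\in B^n$ let $\theta_J(x)\in T(J)^*\ot N(B)$ be the map $\tau\mapsto\tau(x)$. The \emph{forest map} is
\[
\Theta_B\colon\IMF^n(B)\to\bigoplus_{\pi\in\Pi_n}\ \bigotimes_{J\in\pi}\big(T(J)^*\ot N(B)\big),\qquad
x_1\ot\cdots\ot x_n\mapsto\Big(\bigotimes_{J\in\pi}\theta_J(x)\Big)_\pi .
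\]
Suppose that $B=\fr\ot R$, where $\fr$ is a Lie algebra with an invariant symmetric form $\ka$. Applying $\ka_R\colon N(B)\to R$ gives a map
\[
\Theta^\ka\colon\IMF^n(B)\to\mathcal F_n(R):=\bigoplus_{\pi\in\Pi_n}\ \bigotimes_{J\in\pi}\big(T(J)^*\ot R\big).
\]
A \emph{forest form} is a form $P\circ\Theta^\ka$ with $P\in\mathcal F_n(R)^*$.
\end{defn}

\begin{defn}[Polynomial functions]\label{def:poly}
A polynomial function of degree $m$ on a vector space of any dimension is a function $p\mapsto\Phi(p,\dots,p)$, with $\Phi$ symmetric and $m$-linear. It is invariant under a Lie algebra if $\Phi$ is. For a polynomial function $f$ of degree $n$ on $B^n$, let $f^\ml$ be its component of multidegree $(1,\dots,1)$. This is an $n$-linear form on $B$, invariant if $f$ is.

For $B=\fr\ot R$ as above, evaluation of trees is an invariant polynomial map
\[
\theta^\ka\colon B^n\to\bigoplus_{j=2}^nT_j^*\ot R .
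\]
We give $T_j^*\ot R$ weight $j$. If $P$ is a polynomial function of weight $n$ on the target, then $P\circ\theta^\ka$ has degree $n$, and $(P\circ\theta^\ka)^\ml$ is a forest form. The elements of $\mathcal F_n(R)^*$ are the same thing as the $P$ of multidegree $(1,\dots,1)$, and for these $P\circ\theta^\ka=P\circ\Theta^\ka$.
\end{defn}

\section{Frames in Kac--Moody algebras of indefinite type}\label{sec:frames}

From now on $A$ is an indecomposable generalized Cartan matrix of indefinite type, and $\g=\g'(A)/\mathfrak c$, where $\mathfrak c$ is the centre. We follow \cite{K}. The results quoted from there concern objects defined over $\QQ$, and so hold over $k$. Let $Q$ be the root lattice, $W$ the Weyl group, and $\h\subset\g$ the span of the simple coroots.

A \emph{weight} is either $0$ or the restriction to $\h$ of a root. We denote a root and its restriction by the same letter. The weights span a $\QQ$-vector space $V$, dual to $\h_\QQ$. For $\be\in V$ we write $\g_\be$ for the weight space. A subalgebra is \emph{graded} if it is spanned by weight vectors.

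By \cite[Th.~4.3]{K} there is $h_0\in\h_\QQ$ with $\al_i(h_0)>0$ for all $i$. Hence $\g_0=\h$, and only finitely many roots take their value on $h_0$ in a given bounded set. In particular all weight spaces are finite-dimensional.

Every $w\in W$ is induced by an automorphism $\dot w$ of $\g$ which is a product of exponentials of locally nilpotent inner derivations. Therefore $\dot w$ preserves all invariant multilinear forms on $\g\ot R$.

\begin{defn}[Thin sets]
Let $G$ be the Zariski closure of the image of $W$ in $\GL(V)$. A subset of $W$ is \emph{thin} if its image is dense in no connected component of $G$. Finite unions and inverses of thin sets are thin. The complement of a thin set has dense image in $G$.
\end{defn}

The next lemma is an elementary case of the known results on Zariski closures of reflection groups, cf.\ \cite{BH}.

\begin{lemma}\label{lem:thin}
We have $\dim V\ge2$. If $0\ne\be\in V$ and $E\subsetneq V$ is an affine subspace, then $\{w\in W: w\be\in E\}$ is thin.
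\end{lemma}

\begin{proof}
A nonzero $W$-stable subspace of $V$ contains some $\al_i$, hence all of them, because $A$ is indecomposable. So $V$ is irreducible. There are infinitely many real roots, and only finitely many with a given restriction. Thus $W$ has infinite image, and $\dim V\ge2$.

Let $W_0$ be the preimage in $W$ of the identity component of $G$. It is normal and of finite index. Its space of fixed vectors is $W$-stable and proper, hence zero.

Let $U\subset V$ be an irreducible $\QQ W_0$-submodule. If $U$ were a line, $W_0$ would act on it by $\pm1$, since it preserves a lattice. By connectedness it would then act trivially, which is impossible. So $U$ meets the fixed hyperplane of each simple reflection $s_i$ nontrivially. As $s_iU$ is also irreducible, $s_iU=U$. Hence $U=V$.

If the set in the statement is not thin, it contains a coset of $W_0$. The vectors $w\be-\be$, $w\in W_0$, then span a proper $W_0$-submodule of $V$. This submodule is zero, so $W_0$ fixes $\be$, a contradiction.
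\end{proof}

\begin{defn}[Frames]
A \emph{frame} of size $n$ and weight $\ga$ consists of elements $X_1,\dots,X_n\in\g_\ga$, $Y_1,\dots,Y_n\in\g_{-\ga}$ and $H\in\h_\QQ$ such that
\[
\ga(H)=1,\qquad[Y_i,X_j]=\delta_{ij}H .
\]
We denote by $\ff$ the subalgebra that it generates. For an $\ff$-module $M$ we put
\[
d\colon M\to M^n,\qquad dz=(X_1z,\dots,X_nz).
\]
\end{defn}

Let $\ka$ be an invariant symmetric form on a subalgebra containing $\ff$, and let $h\in\h$ lie in this subalgebra. Then $\delta_{ij}\ka(h,H)=\ka([h,Y_j],X_i)=-\ga(h)\ka(X_i,Y_j)$, whence
\begin{equation}\label{eq:kH}
\ka(X_i,Y_j)=-\delta_{ij}\ka(H,H),\qquad\ka(h,H)=\ga(h)\ka(H,H).
\end{equation}

\begin{lemma}\label{lem:frame}
{\rm(a)} We have $\ff=L^-\oplus kH\oplus L^+$, where $L^+$ is freely generated by the $X_i$ and $L^-$ by the $Y_i$. There is a unique invariant symmetric form $\ka$ on $\ff$ with $\ka(H,H)=1$. It pairs the components $L_j^+$ and $L_j^-$ of degree $j$ nondegenerately.

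{\rm(b)} Let $(X',Y',H')$ be a second frame, of weight $\ga'$. Suppose that $\ga$ and $\ga'$ are linearly independent, that $\ga'-\ga$ is not a weight, and that $\ga'(H)\ga(H')\ne0$. Then $\ka$ extends to an invariant symmetric form on the subalgebra generated by both frames, and
\[
\ka(H',H')=\ga(H')/\ga'(H).
\]
\end{lemma}

\begin{proof}
For a symmetrizable matrix $C$, let $\tilde\g(C)$ be the Lie algebra with generators $e_i,f_i,h_i$ and the Chevalley relations only. Its positive and negative parts are free. It carries the standard invariant symmetric form, pulled back from $\g(C)$ \cite[Th.~1.2, Th.~2.2]{K}.

In (a) let $C$ be the $n\times n$ matrix with all entries $-1$. Then $(e_i,f_i,h_i)\mapsto(Y_i,X_i,H)$ defines a homomorphism $\tilde\g(C)\to\g$. In (b) the two frames define such a homomorphism for the symmetrizable matrix with four constant blocks
\[
\begin{pmatrix}-1&-\ga'(H)\\-\ga(H')&-1\end{pmatrix}.
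\]
In both cases the kernel is graded by $V$. The components of degree $\pm\ga$ and $\pm\ga'$ are spanned by generators, and these are mapped to linearly independent elements. So the kernel is orthogonal to all $e_i$ and $f_i$. The orthogonal space of an ideal is an ideal. Hence the kernel lies in the radical, and the form descends to the image.

By \eqref{eq:kH} we can normalize the form so that $\ka(H,H)=1$. It is then unique on $\ff$, since the radical of the difference of two such forms contains the generators. In (b), equation \eqref{eq:kH} gives $\ga(H')=\ka(H,H')=\ga'(H)\ka(H',H')$.

It remains to finish (a). By \cite[Prop.~9.11]{K}, the kernel of $\tilde\g(C)\to\g'(C)$ is generated in degrees $\pm\be$, where $\be$ has height $j\ge2$ and $2(\rho|\be)=(\be|\be)$. For our $C$ this equation reads $-j=-j^2$, so the kernel is zero. The standard form therefore pairs the two free Lie algebras nondegenerately. In particular they embed in $\g$.
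\end{proof}

\begin{prop}\label{prop:exist}
For every $n\ge2$ the algebra $\g$ contains a frame of size $n$ such that
\begin{itemize}
\item[\rm(i)] $\al_i(H)\ge0$ for all $i$;
\item[\rm(ii)] $\ga$ is a positive imaginary root lying in $3Q$;
\item[\rm(iii)] the frame lies in a subalgebra $\fq\simeq\g(A_0)$, where $A_0$ is a $2\times2$ generalized Cartan matrix of indefinite type.
\end{itemize}
\end{prop}

\begin{proof}
(I) Put $\ga_1=\al_1$. By Lemma~\ref{lem:thin} there is a positive real root $\be$ with $|\be(\ga_1^\vee)|\ge6$. Let $\ga_2$ be the lowest root of the $\ga_1$-string through $\be$. Then $\ga_2$ is positive and $\ga_2(\ga_1^\vee)=-a$ with $a\ge6$.

The root $\ga_2$ is real. Otherwise $W\ga_2$ would consist of positive roots, and so would $W\be$, because $\be$ lies between $\ga_2$ and $s_1\ga_2$.

Since $\ga_1+\ga_2$ is a root and $\ga_1-\ga_2$ is not, we have $\ga_1(\ga_2^\vee)=-b$ with $b\ge1$. Root vectors for $\pm\ga_1,\pm\ga_2$ satisfy the Chevalley--Serre relations of $A_0=\left(\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right)$. These relations present the simple Lie algebra $\g(A_0)$, by the Gabber--Kac theorem \cite[Th.~9.11]{K}. So the root vectors generate a subalgebra $\fq\simeq\g(A_0)$.

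\smallskip
(II) Let $\ga_0=a\ga_1+2\ga_2$, and put $v_j=(\ad e_1)^je_2$ in $\g(A_0)$. By Lazard elimination and the Serre presentation, the root space $\fq_{\ga_0}$ is spanned by the $[v_i,v_j]$ with $0\le i<j$ and $i+j=a$, subject to at most one relation. (A relation occurs only if $b=1$.) Hence $\dim\fq_{\ga_0}\ge\lceil a/2\rceil-1\ge2$.

The standard form of $\fq$ identifies $\ga_0$ with a multiple of
\[
K=b\ga_1^\vee+2\ga_2^\vee,\qquad\text{and}\qquad\ga_0(K)=2(4-ab)<0 .
\]
Let $\ga$ be a positive integral multiple of $\ga_0$. By \cite[Th.~2.2(e)]{K}, suitably scaled dual bases of $\fq_\ga$ and $\fq_{-\ga}$ form a frame with $H=K/\ga(K)$. For $\ga=\ga_0$ this gives a frame of size $2$. So Lemma~\ref{lem:frame}(a) shows that $\dim\fq_{m\ga_0}\to\infty$ as $m\to\infty$. Taking $\ga=3m\ga_0$ with $m$ large, we get a frame of size $n$ satisfying (ii) and (iii).

\smallskip
(III) View $K$ in the coroot lattice. The subalgebra $\fq$ provides infinitely many positive real coroots $\delta=p\ga_1^\vee+q\ga_2^\vee$ with $q>0$. For each of them $s_1\delta$ is positive and $\delta+s_1\delta=qK$. A given $w\in W$ makes only finitely many positive coroots negative. Hence $wK$ is a nonnegative combination of simple coroots.

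Choose $w$ such that $wK$ has minimal height. Then $\al_i(wK)\le0$ for all $i$. Since $H$ is a negative multiple of $K$, the image of our frame under $\dot w$ satisfies (i), as well as (ii) and (iii).
\end{proof}

\begin{lemma}\label{lem:onto}
Let $M$ be an $\ff$-module which is a direct sum of finite-dimensional $H$-eigenspaces $M_\mu$. Suppose that the eigenvalues are $\le0$ and lie in one coset of $\ZZ$ in $\QQ$. Then $d\colon M_{\mu-1}\to(M_\mu)^n$ is surjective for every $\mu<0$.
\end{lemma}

\begin{proof}
Let $E$ be the graded dual of $M$. We must show that
\begin{equation}\label{eq:inj}
(E_\lambda)^n\to E_{\lambda+1},\quad(u_i)\mapsto\textstyle\sum_iX_iu_i,\qquad\text{is injective for }\lambda>0 .
\end{equation}
This property passes to extensions of modules. Let $\lambda_0\ge0$ be the least eigenvalue of $H$ on $E$, and let $E'$ be the submodule generated by $E_{\lambda_0}$. The least eigenvalue on $E/E'$ is at least $\lambda_0+1$. For a given $\lambda$ we can therefore argue by induction, and it suffices to treat $E'$.

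Let $C$ be the matrix with all entries $-1$. Consider the Verma module of $\g(C)$ whose highest weight $\Lambda$ takes a rational value $\nu>0$ on every $h_i$. For $\be$ of height $j\ge1$ we have
\[
2(\Lambda+\rho|\be)=(2\nu-1)j\ne-j^2=(\be|\be).
\]
So this module is irreducible \cite[Prop.~9.9(a)]{K}. It remains irreducible over $\g'(C)$, since $h_1$ separates its degrees. It is free over the free associative algebra on the $f_i$, and thus satisfies \eqref{eq:inj}.

If $\lambda_0>0$, then $E'$ is a direct sum of such modules. If $\lambda_0=0$, then $Y_iX_jE_0=0$. The submodule generated by the $X_jE_0$ is then a direct sum of such modules with $\nu=1$, and the quotient of $E'$ by it is concentrated in degree $0$. In both cases $E'$ satisfies \eqref{eq:inj}.
\end{proof}

\section{A slice for the adjoint action on tuples}\label{sec:slice}

In this section we fix a frame as in Proposition~\ref{prop:exist}. We also fix a graded subalgebra $\fr\subset\g$ containing $\ff$, and put $B=\fr\ot R$. We do not assume that $A$ is symmetrizable.

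\begin{defn}[The slice]
For $1\le j\le n-1$ choose a complement $\Sigma_j$ of $d(L^-_{j+1})$ in $(L_j^-)^n$. Put $X=(X_1,\dots,X_n)$. The \emph{slice} is the affine subspace
\[
\cS=X+\bigoplus_{j=1}^{n-1}\Sigma_j\ot R\ \subset\ (\ff\ot R)^n .
\]
We give $\Sigma_j\ot R$ weight $j+1$.
\end{defn}

\begin{lemma}\label{lem:coord}
Let $\ka$ be the form on $\ff$ from Lemma~{\rm\ref{lem:frame}}. Then
\[
\theta^\ka\colon\cS\to\bigoplus_{j=2}^nT_j^*\ot R
\]
is a bijection. It and its inverse are polynomial and respect weights. If $F$ is an invariant $n$-linear form on $\ff\ot R$, there is a unique polynomial function $P$ of weight $n$ with $F=P\circ\theta^\ka$ on $\cS$.
\end{lemma}

\begin{proof}
Let $f$ be an $H$-invariant polynomial of degree $m$, and expand $f(X+s_1+\dots+s_{n-1})$ with $s_j\in\Sigma_j\ot R$. A term involving $s_{j_1},\dots,s_{j_b}$ involves $X$ exactly $m-b$ times. It vanishes unless $m-b=j_1+\dots+j_b$. Thus $f|_\cS$ has weight $m$.

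In particular, for $\tau\in T_{j+1}$ the value of $\tau$ at this point is
\[
\sum_i\ka_R\big((\partial_i\tau)(X),s_{j,i}\big)+\big(\text{a polynomial in }s_1,\dots,s_{j-1}\big).
\]
Identify $L$ with $L^+$ and dualize Lemma~\ref{lem:drinfeld}(b) by means of $\ka$. This gives an exact sequence
\[
0\to L_{j+1}^-\xrightarrow{\,-d\,}(L_j^-)^n\to T_{j+1}^*\to0 .
\]
So the linear term above is an isomorphism $\Sigma_j\ot R\to T_{j+1}^*\ot R$. The map $\theta^\ka|_\cS$ is triangular with invertible diagonal, and all claims follow.
\end{proof}

\begin{defn}[General position]
Let $Z$ be the finite set of weights $\nu$ with $0\le\nu(h_0)\le\ga(h_0)$. We call $\be\in V$ \emph{remote} if
\[
\be\notin Z+\ZZ\ga\qquad\text{and}\qquad\be(H)\ne0 .
\]
Let $x_i\in\fr_{\be_i}\ot R$ for $i\in[n]$, and put $\be_J=\sum_{i\in J}\be_i$. The tuple $x$ is in \emph{general position} if all $\be_i$ are nonzero and every nonzero $\be_J$ is remote.
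\end{defn}

By Lemma~\ref{lem:thin}, for every $\be\ne0$ the set of $w$ such that $w\be$ is not remote is thin.

\begin{lemma}\label{lem:gauge}
{\rm(a)} If $\be$ is remote and $\be(H)<0$, then $d\colon\fr_{\be-(j+1)\ga}\to(\fr_{\be-j\ga})^n$ is surjective for all $j\ge0$.

{\rm(b)} For $1\le j\le n-1$ we have $(\fr_{-j\ga})^n=d(\fr_{-(j+1)\ga})+\Sigma_j$.
\end{lemma}

\begin{proof}
(a) Let $M$ be the sum of the $\fr_\nu$ with $\nu\in\be+\ZZ\ga$ and $\nu(h_0)<0$. It is stable under $H$ and the $Y_i$. It is also stable under the $X_i$: if $\nu+\ga$ were a weight with $(\nu+\ga)(h_0)\ge0$, it would lie in $Z$.

By Proposition~\ref{prop:exist}(i), the eigenvalues of $H$ on $M$ are $\le0$. For the same reason $M$ contains $\fr_{\be-j\ga}$ for all $j\ge0$. Now apply Lemma~\ref{lem:onto}.

(b) The subspace $L^-\oplus\bigoplus_{j\ge0}\fr_{j\ga}$ is an $\ff$-submodule of $\bigoplus_{j\in\ZZ}\fr_{j\ga}$, and $H$ has negative eigenvalues on the quotient. Lemma~\ref{lem:onto} gives $(\fr_{-j\ga})^n=d(\fr_{-(j+1)\ga})+(L_j^-)^n$. The claim follows from the definition of $\Sigma_j$.
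\end{proof}

\begin{prop}\label{prop:key}
Let $f$ be a $B$-invariant polynomial function of degree $n$ on $B^n$ which vanishes on $\cS$. Then $f^\ml(x)=0$ for every tuple $x$ in general position.
\end{prop}

\begin{proof}
If $\be_{[n]}\ne0$, then $\be_{[n]}(H)\ne0$, and $f^\ml(x)=0$ by invariance under $H$. So assume that $\be_{[n]}=0$.

Let $D=k[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$ and $t_J=\prod_{i\in J}t_i$. We extend $f$ to $(B\ot D)^n$, and let $\langle p\rangle$ be the coefficient of $t_{[n]}$ in $f(p)$. Since $f$ has degree $n$,
\[
f^\ml(x)=\big\langle(X_1+t_1x_1,\dots,X_n+t_nx_n)\big\rangle .
\]
Call a point $p=X+\sum_{J\ne\emptyset}t_Jp_J$ \emph{homogeneous} if
\[
p_J\in\big(\fr_{\be_J-(|J|-1)\ga}\ot R\big)^n\quad\text{for all }J .
\]
The point $(X_i+t_ix_i)_i$ is homogeneous.

Let $z\in\fr_{\be_J-|J|\ga}\ot R$. As $t_J^2=0$, the automorphism $1+t_J\ad z$ of $B\ot D$ preserves $f$. It maps homogeneous points to homogeneous points. It replaces $p_J$ by $p_J-dz$, and otherwise changes only coefficients $p_{J'}$ with $J'\supsetneq J$. Note that $\be_J=0$ forces $|J|\ge2$. Using Lemma~\ref{lem:gauge} and induction on $|J|$, we obtain a homogeneous point $p$ with $\langle p\rangle=f^\ml(x)$ and
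\[
p_J=0\ \text{ if }\be_J(H)<0,\qquad\quad p_J\in\Sigma_{|J|-1}\ot R\ \text{ if }\be_J=0 .
\]

Now $\langle p\rangle$ is a sum over the partitions of $[n]$. The term of a partition is multilinear in the $p_J$, where $J$ runs over its blocks. If this term is nonzero, all blocks satisfy $\be_J(H)\ge0$. These numbers add up to $0$, so they all vanish. By general position, $\be_J=0$ for every block.

Hence $\langle p\rangle=\langle p^0\rangle$, where $p^0=X+\sum_{\be_J=0}t_Jp_J$. But $p^0$ is a $D$-valued point of $\cS$, so $f(p^0)=0$.
\end{proof}

\begin{cor}\label{cor:key}
If an invariant polynomial function $f$ of degree $n$ on $(\g\ot R)^n$ vanishes on $\cS$, then $f^\ml=0$.
\end{cor}

\begin{proof}
Put $F=f^\ml$. We show that $F(x)=0$ for every tuple $x$ of weight vectors, by induction on the number of entries of weight $0$.

If there are none, $\dot wx$ is in general position for all $w$ outside a thin set. For such a $w$, Proposition~\ref{prop:key} gives $F(x)=F(\dot wx)=0$.

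Otherwise we may suppose that $x_1\in\h\ot R$. Consider the real roots $\al$ whose restrictions differ from $-\be_2,\dots,-\be_n$. Their coroots span $\h$. Indeed, for $0\ne\be\in V$, Lemma~\ref{lem:thin} provides a $w$ such that $\al=w\al_1$ is one of these roots and $\be(\al^\vee)=(w^{-1}\be)(\al_1^\vee)\ne0$. So we may take $x_1=[e_\al,e_{-\al}\ot r]$ for such an $\al$. Then
\[
F(x)=-\sum_{j\ge2}F\big(e_{-\al}\ot r,\,x_2,\dots,[e_\al,x_j],\dots,x_n\big),
\]
and every tuple on the right has fewer entries of weight $0$.
\end{proof}

\section{The fundamental theorems}\label{sec:main}

We treat the symmetrizable case first. It will then be applied to the subalgebra $\fq$ in order to settle the other case.

\begin{theorem}\label{thm:sym}
Let $A$ be symmetrizable, and let $\ka$ be the standard invariant form on $\g$. For every $R$ and every $n\ge2$ the map
\[
\Theta^\ka\colon\IMF^n(\g\ot R)\to\mathcal F_n(R)
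\]
is an isomorphism. Equivalently, every invariant $k$-multilinear form in $n$ variables on $\g\ot R$ equals $P\circ\Theta^\ka$ for a unique $P\in\mathcal F_n(R)^*$.
\end{theorem}

\begin{proof}
Choose a frame as in Proposition~\ref{prop:exist}. Since $\ka$ is nondegenerate on $\h$, equation \eqref{eq:kH} shows that $\ka(H,H)\ne0$. Rescaling $\ka$ does not affect the statement, so we assume that $\ka(H,H)=1$.

Let $F$ be an invariant $n$-linear form. By Lemma~\ref{lem:coord} there is a $P$ of weight $n$ such that $f=F-P\circ\theta^\ka$ vanishes on $\cS$. Corollary~\ref{cor:key} gives $F=(P\circ\theta^\ka)^\ml$, which is a forest form.

Uniqueness holds because $\theta^\ka$ maps $\cS$ onto its whole target.
\end{proof}

For $R=k$ we get $d_n=\sum_{\pi\in\Pi_n}\prod_{J\in\pi}(|J|-2)!$. The generating function of these numbers is $\exp\sum_{s\ge2}t^s/(s(s-1))$, which proves \eqref{eq:dim}. For $n=2$ we get $N(\g\ot R)\simeq R$. Thus $\Theta^\ka$ can be identified with the forest map $\Theta_{\g\ot R}$.

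\begin{theorem}\label{thm:nonsym}
If $A$ is not symmetrizable, then $\IMF^n(\g\ot R)=0$ for every $R$ and every $n\ge1$.
\end{theorem}

\begin{proof}
The case $n=1$ holds because $\g$ is perfect. The space $\IMF^n(\g\ot R)$ is a quotient of $\IMF^n(\g)\ot R^{\ot n}$, so we may take $R=k$. Suppose that $F\ne0$ is an invariant $n$-linear form on $\g$, with $n\ge2$. We will show that $A$ is symmetrizable.

\smallskip
(I) Choose a frame and $\fq$ as in Proposition~\ref{prop:exist}. Normalize the standard form $\ka$ of $\fq$ by $\ka(H,H)=1$. Theorem~\ref{thm:sym}, applied to $\fq$, gives $F|_\fq=P\circ\Theta^\ka$. We have $P\ne0$ by Corollary~\ref{cor:key}. Write $P=\sum_{b\ge1}P_b$, where $P_b$ is supported on the partitions with $b$ blocks.

\smallskip
(II) For $w\in W$ let $(X',Y',H')$ be the image of the frame under $\dot w$. Its weight is $\ga'=w\ga$, and $\ga(H')=(w^{-1}\ga)(H)$. By Lemma~\ref{lem:thin}, the following conditions hold for all $w$ outside a thin set:
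\begin{itemize}
\item $\ga'\notin\QQ\ga$ and $\ga'(H)\ga(H')\ne0$;
\item $w\ga\notin Z$ and $w^{-1}\ga\notin Z$;
\item $j\ga'$ is remote for $0<|j|\le n^2$.
\end{itemize}
Fix such a $w$. Both $w\ga$ and $w^{-1}\ga$ are positive roots, so Proposition~\ref{prop:exist}(i) gives
\[
c:=\ga(H')/\ga'(H)>0 .
\]

We claim that $\ga'-\ga$ is not the restriction of a root $\al$. If $\al$ were real, then $2=\al(\al^\vee)$ would be divisible by $3$, because $\ga\in3Q$. If $\al$ were negative, then $w\ga\in Z$. If $\al$ were positive and imaginary, then $w^{-1}\al$ would be positive and would restrict to $\ga-w^{-1}\ga$, so that $w^{-1}\ga\in Z$. This proves the claim.

By Lemma~\ref{lem:frame}(b), the form $\ka|_\ff$ extends to the graded subalgebra $\fr$ generated by the two frames. By the uniqueness in Lemma~\ref{lem:frame}(a), the extension satisfies
\[
\ka(\dot wy,\dot wz)=c\,\ka(y,z)\qquad(y,z\in\ff).
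\]

\smallskip
(III) The invariant form $F|_\fr-P\circ\Theta^\ka$ on $\fr$ vanishes on $\cS$. Let $x\in\ff^n$ have entries of weights in $\{\ga,-\ga,\dots,-(n-1)\ga\}$. Then $\dot wx\in\fr^n$ is in general position, and Proposition~\ref{prop:key} gives
\[
\sum_bP_b\big(\Theta^\ka(x)\big)=F(x)=F(\dot wx)=\sum_bc^{\,b}P_b\big(\Theta^\ka(x)\big).
\]
By multilinearity the two outer expressions agree on $\cS$. Lemma~\ref{lem:coord} now yields $\sum_b(c^{\,b}-1)P_b=0$. As $P\ne0$ and $c$ is a positive rational number, $c=1$. We have shown that
\begin{equation}\label{eq:symm}
(w\ga)(H)=(w^{-1}\ga)(H)
\end{equation}
outside a thin set. By density, \eqref{eq:symm} holds for all $w\in W$.

\smallskip
(IV) Since $V$ is irreducible, $V=\QQ W\ga$. Let $u\mapsto u^*$ be the anti-involution of $\QQ W$ that extends $w\mapsto w^{-1}$, and put
\[
\phi(u\ga,v\ga)=(u^*v\ga)(H)\qquad(u,v\in\QQ W).
\]
The right side depends on $v$ only through $v\ga$, and it is symmetric in $u$ and $v$ by \eqref{eq:symm}. So $\phi$ is a well-defined $W$-invariant symmetric form on $V$, with $\phi(\ga,\ga)=1$.

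Invariance under $s_i$ gives $2\phi(\al_i,\al_j)=a_{ij}\,\phi(\al_i,\al_i)$. Hence some $\phi(\al_i,\al_i)$ is nonzero. Since $A$ is indecomposable, they are all nonzero, and they symmetrize $A$.
\end{proof}

\begin{rem}
Indefiniteness is essential. The conclusion of Theorem~\ref{thm:sym} fails for finite-dimensional $\g$, where alternating over $\dim\g+1$ variables produces relations. It also fails for the loop algebras, where $\IMF^2$ is infinite-dimensional \cite[Th.~6.5]{NPPS}.
\end{rem}

\section{Descent of multilinear forms}\label{sec:descent}

Let $S$ be a faithfully flat $R$-algebra. Let $B$ be an $S/R$-form of $\g\ot R$, that is, a Lie $R$-algebra such that $B_S=B\ot_RS$ is isomorphic to $\g\ot S$. By descent $B$ is perfect, so $N(B)=\IBF_R(B)$.

We consider both $R$-multilinear and $k$-multilinear invariants. The first kind descends formally. The second needs an argument, because $B^{\ot n}$ lives over $(\Spec R)^n$ while the algebra acting on it lives over $\Spec R$.

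\begin{theorem}\label{thm:descent}
Let $B$ be an $S/R$-form of $\g\ot R$, and let $n\ge2$.

{\rm(a)} The $R$-module $\IBF_R(B)$ is invertible if $A$ is symmetrizable, and zero otherwise.

{\rm(b)} The forest map, with all tensor products between modules taken over $R$, is an isomorphism
\[
(B\ot_R\cdots\ot_RB)_B\ \simeq\ \bigoplus_{\pi\in\Pi_n}\Big(\bigotimes_{J\in\pi}T(J)^*\Big)\ot\IBF_R(B)^{\ot_R|\pi|}.
\]

{\rm(c)} If $S/R$ is \'etale, the $k$-linear forest map is an isomorphism
\[
\Theta_B\colon\IMF^n(B)\ \simeq\ \bigoplus_{\pi\in\Pi_n}\ \bigotimes_{J\in\pi}\big(T(J)^*\ot\IBF_R(B)\big).
\]
\end{theorem}

\begin{proof}
(a), (b) The functor $\IBF$ commutes with base change \cite[Prop.~4.3]{NPPS}, and so do the coinvariants in (b). After tensoring with $S$, both statements become the case $R=k$ of Theorems~\ref{thm:sym} and~\ref{thm:nonsym}, tensored with $S$. They follow by faithfully flat descent.

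\smallskip
(c) Put $\mathcal X=\Spec R$ and $\mathcal Y=\Spec S$. The map $\Theta_B$ is $R^{\ot n}$-linear, where $R^{\ot J}$ acts on $N(B)$ through multiplication.

The diagonal is open in the closed subscheme $\mathcal Y\times_{\mathcal X}\mathcal Y$ of $\mathcal Y\times\mathcal Y$. So there is an open subscheme $\mathcal U\subset\mathcal Y^n$ consisting of the $(y_1,\dots,y_n)$ such that $y_i=y_j$ whenever $y_i$ and $y_j$ have the same image in $\mathcal X$. The map $\mathcal U\to\mathcal X^n$ is \'etale. It is surjective, since equal coordinates of a geometric point can be given equal lifts.

We know from \S\ref{sec:main} that $\Theta_{B_S}$ is an isomorphism. It therefore suffices to show that $\Theta_B$ and $\Theta_{B_S}$ become equal over every affine open $\Spec\Omega\subset\mathcal U$.

Their targets agree there. Indeed, the preimage in $\mathcal U$ of a partial diagonal of $\mathcal X^n$ is the corresponding partial diagonal of $\mathcal Y^n$, and $N(B)\ot_RS=N(B_S)$.

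Their sources are quotients of the same module
\[
B^{\ot n}\ot_{R^{\ot n}}\Omega=(B_S)^{\ot n}\ot_{S^{\ot n}}\Omega .
\]
On this module $b\ot s$ acts as $\sum_is_i(\ad b)^{(i)}$. Here $s_i$ is the image of $s$ under the $i$-th map $S\to\Omega$, and $(\ad b)^{(i)}$ acts on the $i$-th factor. Let $E\subset E'$ be the images of $R\ot\Omega$ and $S\ot\Omega$ in $\Omega^n$. If $E=E'$, the operators coming from $B$ and from $B_S$ have the same $\Omega$-span, and the two quotients coincide.

The algebra $E'$ is a quotient of $E\ot_RS$ and is integral over $\Omega$. Hence it is finite and unramified over $E$. Every geometric point of $\Spec E'$ is a pair $(u,y_i(u))$, with $u$ a geometric point of $\Spec\Omega$. By the definition of $\mathcal U$, the map $\Spec E'\to\Spec E$ is injective on geometric points. A finite unramified map with this property is a closed immersion. Thus $E=E'$.
\end{proof}

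\begin{rem}
Let $k$ be algebraically closed, and let $B$ be the multiloop algebra of $\g$ attached to commuting automorphisms of finite order. It is a form of $\g\ot k[t_1^{\pm1},\dots,t_r^{\pm1}]$, split by a finite Galois extension; see \cite{ABP} for the case $r=1$. So part (c) describes all its invariant $k$-multilinear forms.
\end{rem}

\section{Applications to polynomial invariants and tensor powers}\label{sec:appl}

In this section $R=k$.

\subsection{Polynomial invariants}

\begin{cor}\label{cor:poly}
Let $L^{(m)}$ be the free Lie algebra on $m$ generators. If $A$ is symmetrizable, evaluation of trees is an isomorphism from $\Sym\big(N(L^{(m)})\big)$ onto the algebra of invariant polynomial functions on $\g^m$. If $A$ is not symmetrizable, all invariant polynomial functions on $\g^m$ are constant.
\end{cor}

\begin{proof}
In each degree $n$, both algebras are polynomial functors of $k^m$. Their multilinear parts are $\mathcal F_n(k)^*$ and $\IMF^n(\g)^*$. In characteristic $0$, a map of such functors is bijective if it is bijective on multilinear parts. Apply Theorems~\ref{thm:sym} and~\ref{thm:nonsym}.
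\end{proof}

For $m=1$ this is the known statement that the only basic invariant is $\ka(x,x)$. For $m\ge2$ and symmetrizable $A$, the invariants form a polynomial ring in infinitely many variables.

\subsection{Maps between tensor powers}

Let $A$ be symmetrizable and $m+l=n$. We identify a module map $\varphi\colon\g^{\ot m}\to\g^{\ot l}$ with the invariant form $\ka(\varphi(x),y)$. The last $l$ indices of $[n]$ are called \emph{outputs}. Since $\g$ is infinite-dimensional, not every invariant form arises in this way.

\begin{theorem}\label{thm:hom}
Let $A$ be symmetrizable. Then
\[
\Hom_\g(\g^{\ot m},\g^{\ot l})=\bigoplus_\pi\ \bigotimes_{J\in\pi}T(J),
\]
where $\pi$ runs over the partitions in $\Pi_{m+l}$ with at most one output in each block. In particular:
\begin{itemize}
\item[\rm(a)] every module map between tensor powers is built from permutations, the bracket and $\ka$;
\item[\rm(b)] $\Hom_\g(\g^{\ot m},\g^{\ot l})=0$ for $l>m$, and $\End_\g(\g^{\ot m})$ is the group algebra of the symmetric group on $m$ letters.
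\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:drinfeld}(a), a tree with one output is a Lie polynomial in its other variables. A tree with no output is a scalar factor. So the right side consists of module maps.

Conversely, let $\varphi$ be a module map, and let $P\circ\Theta^\ka$ be its form. Suppose that $P_\pi\ne0$ for a partition $\pi$ having a block $J_0$ with two outputs $p$ and $q$. Choose $\pi$ as coarse as possible with this property. Then $P$ vanishes on all strictly coarser partitions. Fix a frame of size $n$ as in Proposition~\ref{prop:exist}.

For a block $J\ne J_0$, consider the $J$-tuples with one entry $i$ in $L^-_{|J|-1}$ and with the other entries equal to $X_j$, $j\in J\setminus\{i\}$. By Lemmas~\ref{lem:drinfeld}(a) and~\ref{lem:frame}(a), their images under $\theta_J$ span $T(J)^*$. So we can choose such tuples $x_J$ for which the contraction of $P_\pi$ with the $\theta_J(x_J)$ is a nonzero tree $\tau\in T(J_0)$.

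Replacing $x_J$ by $\dot w_Jx_J$ does not change $\theta_J(x_J)$. By Lemma~\ref{lem:thin} we can choose the $w_J$, one after another, so that $j_0\ga+\sum_Jj_Jw_J\ga\ne0$ for all integers $j_0,j_J\in[-n,n]$ that are not all zero.

Write $\tau=(u\cdot\xi_p|\xi_q)$. Here $u\ne0$ is a multilinear associative polynomial in the operators $\ad\xi_j$, $j\in J_0\setminus\{p,q\}$. Put $x_j=X_j$ for these $j$. Let $\be=w\ga$ be such that $-\be$ is remote. Then $\be(H)>0$. The dual of Lemma~\ref{lem:gauge}(a) shows that the free associative algebra on the $\ad X_j$ acts freely on any nonzero $x_p\in\g_\be$. Hence there is a weight vector $x_q$ with $\ka(u(X)x_p,x_q)\ne0$.

For $w$ outside a thin set, the subsets of $[n]$ on which the resulting tuple $x$ has total weight $0$ are exactly the unions of blocks of $\pi$. Only $\pi$ then contributes to $P(\Theta^\ka(x))$, and this value is nonzero. But the entries $x_1,\dots,x_m$ do not depend on $w$, while the weight $\be$ of $x_p$ takes infinitely many values. This is impossible, since $\varphi(x_1\ot\cdots\ot x_m)$ is a finite sum of tensors.

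This proves the formula, and with it (a). For (b), note that each output needs at least one input in its block.
\end{proof}

For symmetrizable $A$, Theorem~\ref{thm:hom} shows that the monoidal category of tensor powers of the adjoint module does not depend on $A$. It does not determine the submodules of these tensor powers, and we leave the following open.

\begin{question}
Let $A$ be symmetrizable. Consider the intersection of the kernels of all module maps from $\g^{\ot m}$ to lower tensor powers. Is it the direct sum, over the partitions $\lambda$ of $m$, of the Specht module of $\lambda$ tensored with an irreducible $\g$-module?
\end{question}

\end{document}
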